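\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{direction}{Direction Theorem}
\newtheorem*{dunwoody}{Dunwoody's Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Su}{\mathcal{S}}
\newcommand{\N}{\mathcal{N}}

\begin{document}
\title{A short proof of the succulent theorem\\ for vertex cuts separating the ends of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wilkes showed that a succulent, a graph assembled from cycles along a tree, can encode all the smallest vertex cuts separating the ends of a graph. We give a short proof, which works with sets of ends and uses the graph only through three elementary lemmas. We also correct the clause of the theorem that concerns automorphisms. These act on the succulent up to twisting along shared edges, and a graph with seven ends shows that the twists cannot be avoided.
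\end{abstract}

\section{Introduction and Definitions}

A graph can have a great many cuts of minimal size, and one would like to read them all off from a single simple object. For the edge cuts of a finite graph this object is the cactus of Dinits, Karzanov and Lomonosov \cite{DKL}; see also \cite{FF}. Evangelidou and Papasoglu \cite{EP} found a cactus for the edge cuts that separate the ends of an infinite graph. The finite theorem is at bottom a statement about families of sets, and it has been studied in that form by Cunningham and Edmonds \cite{CE}, Dinitz and Nutov \cite{DN}, and Fleiner and Jord\'an \cite{FJ}.

Vertex cuts are harder to organise. Tutte \cite{Tutte} treated those of size two, and Dunwoody and Kr\"on \cite{DK} built structure trees from nested vertex cuts of any size. Recent work on finite graphs includes \cite{PY,BCKP}. For the cuts that separate ends, Wilkes \cite{W} obtained an exact description by a succulent, whose cycles may share edges as well as vertices. His proof, the only one we know of, first removes the `slices' from the graph and breaks crossing cuts into half-cuts. It then places classes of half-cuts on circles by means of Huntington's axioms, and arranges the circles in a pretree.

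In this paper we replace these steps by a study of the sets of ends which the cuts split off. The graph enters through one finiteness argument and two counts (Lemmas \ref{finite}, \ref{corner} and \ref{quartet}). The cycles are then found by splitting one set of ends at a time, and the tree comes from the sets that are never crossed. Beyond this we use only two standard facts, one on ends and one on trees, which are stated where they are needed.

\medskip
Let $\Gamma$ be a connected graph, not necessarily locally finite. Two rays are equivalent if, for every finite set $W$ of vertices, they have tails in the same component of $\Gamma-W$. The equivalence classes are the \emph{ends} of $\Gamma$, and they form a set $\E$. An end \emph{lives} in a set of vertices if its rays have tails there. A finite set $W$ \emph{separates} two ends, or vertices, if they are in different components of $\Gamma-W$. It is an \emph{end cut} if it separates some two ends, and a \emph{mincut} if it is an end cut of least cardinality. Mincuts are \emph{equivalent} if they partition $\E$ in the same way, and $[K]$ denotes the class of $K$.

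Take a family of cycles, counting a double edge as a cycle, and glue them along \emph{joints}, each joint being one vertex or one edge. The result is a \emph{succulent} if the incidence graph of the cycles and joints is a tree. An \emph{end vertex} of a succulent is a vertex on at most two edges. Suppose that some vertices have been designated as \emph{anchors}. An \emph{anchor cut} is a finite set of non-anchors which separates two anchors, and it is \emph{minimal} if it has least cardinality. Anchor cuts are \emph{equivalent} if they partition the anchors in the same way.

A \emph{twisted automorphism} of a succulent consists of an automorphism $\alpha$ of the incidence tree, together with isomorphisms $C\to\alpha C$ of the constituent cycles that carry each joint $J$ of $C$ to $\alpha J$. When these isomorphisms agree on every joint, they form an ordinary graph automorphism. They can disagree only by mapping a shared edge to its image in opposite directions, as in a Whitney twist.

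\begin{theorem}\label{main}
Let $\Gamma$ be a connected graph which has an end cut. Then there is a succulent $\Su$, with a set $A$ of anchors, such that the following hold.
\begin{enumerate}
\item Of any two adjacent anchors, one is an end vertex. Every non-anchor has a neighbour in $A$.
\item There is a surjection $f$ from $\E$ to the set consisting of the ends of $\Su$ and those anchors that are end vertices.
\item There is a bijection $g$ from the classes of mincuts of $\Gamma$ to the classes of minimal anchor cuts of $\Su$, such that $[K]$ separates $e$ and $e'$ if and only if $g([K])$ separates $f(e)$ and $f(e')$.
\item Every automorphism of $\Gamma$ induces a twisted automorphism of $\Su$ which preserves $A$ and commutes with $f$ and $g$. This is a graph automorphism provided that no two constituent cycles of length at least four share an edge.
\end{enumerate}
\end{theorem}

Properties 1--3 are exactly those of \cite[Theorem 8.2]{W}. Property 4 is stated there without twists. If it is read as asking for a graph automorphism compatible with $A$ and $f$, then we do not prove it, because \emph{it is false}. Proposition \ref{example} gives a locally finite graph for which no succulent satisfying 1--3 has this property. Theorem \ref{variant} shows that one can always have graph automorphisms if $\Su$ is allowed some surplus cuts.

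Several ingredients are borrowed. The count in Lemma \ref{corner} is the usual submodularity argument, as in \cite{DK} and \cite[Lemma 2.2]{W}. Lemma \ref{quartet} is essentially \cite[Lemma 3.4]{W}, and its conclusion is the weak compatibility of Bandelt and Dress \cite{BD}. Lemma \ref{finite} is a variant of the finiteness of tight separators \cite{TW}, \cite[Lemma 2.9]{W}. Circular partitions go back to \cite{DKL}, and we refine them much as in \cite{EP}. The tree of uncrossed sets follows \cite{CE,DN}, and the device of placing anchors on triangles is Wilkes's. We prove all of these lemmas below.

\section{Preliminaries}

Write $n$ for the cardinality of a mincut, $X^c$ for $\E\setminus X$, and $\partial C$ for the set of vertices outside $C$ that have a neighbour in $C$.

\begin{definition}
Let $K$ be a mincut. A component of $\Gamma-K$ is \emph{proper} if an end lives in it. The set of ends living in a proper component is a \emph{part} of $K$. A \emph{side} of $K$ is a part of $K$ or the complement of a part. By a \emph{side} we mean a side of some mincut.
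\end{definition}

If $C$ is a proper component of $\Gamma-K$, then $\partial C\subseteq K$ is an end cut. By minimality,
\begin{equation}\label{full}
\text{each vertex of $K$ has a neighbour in each proper component of $\Gamma-K$.}
\end{equation}
We say that a finite set of vertices \emph{divides} $X\subseteq\E$ if it separates two members of $X$.

\begin{lemma}\label{finite}
Let $W$ be a finite set of vertices. There are only finitely many sides $X$ such that $W$ divides both $X$ and $X^c$.
\end{lemma}
\begin{proof}
Otherwise, by symmetry, infinitely many such $X$ are parts. For each of them choose a mincut $K_X$ and a component $C_X$ of $\Gamma-K_X$ whose set of ends is $X$. As $W$ divides $X$, it meets $C_X$. So each mincut is chosen at most $|W|$ times, and infinitely many mincuts are chosen.

Let $U$ be a maximal set contained in infinitely many of the chosen mincuts. Then $|U|<n$, so all ends live in one component $B$ of $\Gamma-U$. Take a finite connected subgraph $H$ of $B$ containing $W\cap B$. By the maximality of $U$, each vertex of $H$ lies in only finitely many of the chosen mincuts that contain $U$. Hence some $K_X$ contains $U$ and misses $H$.

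The proper components of $\Gamma-K_X$ lie in $B$. Since $C_X$ meets $W$, it contains $H$, so the other proper components miss $W$. Pick $v\in K_X\setminus U$. By \eqref{full} we have $v\in B$, and $v\notin H$, so $v\notin W$. By \eqref{full} again, $v$ and the proper components other than $C_X$ form a connected set. This set misses $W$, and all the ends in $X^c$ live in it. So $W$ does not divide $X^c$, a contradiction.
\end{proof}

We recall the following description of the ends of an arbitrary graph \cite[Theorem 2.2]{DiK}.

\begin{direction}
Suppose that for each finite set $W$ of vertices of a graph $G$ we are given a component $C(W)$ of $G-W$, and that $C(W')\subseteq C(W)$ whenever $W\subseteq W'$. Then exactly one end of $G$ lives in every $C(W)$.
\end{direction}

\begin{corollary}\label{chains}
(a) If $X\subseteq X'$ are sides, only finitely many sides lie between them.

(b) If $X_1\supsetneq X_2\supsetneq\cdots$ are sides, some end belongs to all of them.
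\end{corollary}
\begin{proof}
(a) Let $X$ and $X'$ be sides of $K$ and $K'$. If $X\subsetneq Y\subsetneq X'$, then $K$ divides $Y$ and $K'$ divides $Y^c$. Apply Lemma \ref{finite} to $K\cup K'$.

(b) Let $X_i$ be a side of $K_i$, and let $W$ be finite. The set $W\cup K_1$ divides $X_j^c$ for all $j\geq2$, so for large $j$ it does not divide $X_j$. Thus for large $j$ all the ends in $X_j$ live in one component $C(W)$ of $\Gamma-W$. By the Direction Theorem some end $e$ lives in every $C(W)$. Taking $W=K_i$ shows that $e$ shares a part of $K_i$ with a member of $X_i$. Hence $e\in X_i$.
\end{proof}

\section{Crossing Cuts}

\begin{definition}
Two sets $X,Y\subseteq\E$ \emph{cross} if $X\cap Y$, $X\cap Y^c$, $X^c\cap Y$ and $X^c\cap Y^c$ are all non-empty. A side is \emph{crossed} if some side crosses it.
\end{definition}

Two sides of the same mincut never cross.

\begin{lemma}\label{corner}
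Let $K$ and $L$ be distinct mincuts, let $X$ be a union of parts of $K$, and let $Y$ be a union of parts of $L$. If $X$ and $Y$ cross, then $K$ and $L$ have just two parts each, and $X\cup Y$ is a part of some mincut.
\end{lemma}
\begin{proof}
Let $C_1$ be the union of the components of $\Gamma-K$ in which ends of $X$ live, and $C_2$ the union of all the other components. Define $D_1,D_2$ from $L$ and $Y$ in the same way. The set
\[
M_{ij}=(L\cap C_i)\cup(K\cap L)\cup(K\cap D_j)
\]
contains $\partial(C_i\cap D_j)$. An end lives in each of the four sets $C_i\cap D_j$, so each $M_{ij}$ is an end cut. Since
\[
|M_{11}|+|M_{22}|=|M_{12}|+|M_{21}|=|K|+|L|=2n,
\]
all four are mincuts. Comparing $M_{11}$ with $M_{21}$ gives $|L\cap C_1|=|L\cap C_2|$, and this number is positive because $K\neq L$.

Pick $v\in L\cap C_1$. Each end of $X$ lives in a component of some $C_1\cap D_j$. This is a proper component of $\Gamma-M_{1j}$, so by \eqref{full} it contains a neighbour of $v$. Hence all ends of $X$ live in the component of $\Gamma-K$ containing $v$, and $X$ is a single part. The same argument applies to $X^c$, $Y$ and $Y^c$.

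In particular $C_1$ and $D_1$ are connected, and so is their union. This union misses $M_{22}$, which separates it from $C_2\cap D_2$. So $X\cup Y$ is a part of $M_{22}$.
\end{proof}

\begin{corollary}\label{sides}
(a) A crossed side is a part of a mincut with just two parts.

(b) If sides $X,Y$ meet and $X\cup Y\neq\E$, then $X\cap Y$ and $X\cup Y$ are sides.

(c) If a mincut $K$ has at least three parts and $Y$ is any side, then $Y$ or $Y^c$ lies within a part of $K$.
\end{corollary}
\begin{proof}
Statement (a) is immediate from the lemma. In (b), either one of $X,Y$ contains the other, or they cross. In the second case $X\cup Y$ and $X^c\cup Y^c$ are parts.

In (c) we may assume that $Y$ is a side of a mincut other than $K$. Suppose that $Y$ meets a pair of parts of $K$, and that $Y^c$ does too. Some union of parts of $K$ contains exactly one member of each pair. This union crosses $Y$, contrary to the lemma.
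\end{proof}

\begin{lemma}\label{quartet}
Three sides cannot split four ends $e_1,\dots,e_4$ into pairs in all three ways $e_1e_2|e_3e_4$, $e_1e_3|e_2e_4$ and $e_1e_4|e_2e_3$.
\end{lemma}
\begin{proof}
Suppose that sides of $K$, $L$ and $M$ do so. These sides cross, so $K\neq L$. Let $B_i$ be the component of $\Gamma-(K\cup L\cup M)$ in which $e_i$ lives. Each $\partial B_i$ is an end cut.

A vertex outside one of the three cuts is adjacent to at most two of the $B_i$, since their ends must be on the same side of that cut. A vertex outside two of the cuts is adjacent to at most one, since those two cuts together separate all four ends. Therefore
\[
4n\leq\sum_i|\partial B_i|\leq|K|+|L|+|M|+|K\cap L\cap M|<4n,
\]
which is absurd.
\end{proof}

\begin{lemma}\label{fincross}
Each side is crossed by only finitely many sides.
\end{lemma}
\begin{proof}
If $Y$ crosses a side of $K$, then $K$ divides $Y$ and $Y^c$. Apply Lemma \ref{finite}.
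\end{proof}

\section{Rings}

From here on we work only with the sides.

\begin{definition}
A \emph{circular partition} is a partition of $\E$ into $m\geq4$ non-empty \emph{beads} $X_1,\dots,X_m$, indexed modulo $m$, such that every $X_i\cup X_{i+1}$ is a side. An \emph{arc} is a union of between $1$ and $m-1$ consecutive beads. An arc is \emph{long} if it and its complement each contain at least two beads. A \emph{ring} is a circular partition in which no bead is crossed by a side.
\end{definition}

By Corollary \ref{sides}(b) and induction, each arc of at least two beads is a side. Taking complements, so is each bead. A long arc with $r$ beads is crossed by at least $(r-1)(m-r-1)\geq m-3$ arcs.

\begin{lemma}\label{ringexists}
Every crossed side is a long arc of a ring.
\end{lemma}
\begin{proof}
If a side $X'$ crosses the side $X$, then $X\cap X'$, $X\setminus X'$, $X^c\setminus X'$, $X^c\cap X'$ form a circular partition having $X$ as a long arc. By Lemma \ref{fincross} there is a bound on the number of beads in a circular partition with this property. Take one with as many beads as possible, and suppose that a side $Y$ crosses a bead, say $X_2$.

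If $X_1\cup X_3\subseteq Y$, choose $e_1\in X_1$, $e_2\in X_2\setminus Y$, $e_3\in X_3$ and $e_4\in X_2^c\setminus Y$. Then $X_1\cup X_2$, $Y$ and $X_2\cup X_3$ contradict Lemma \ref{quartet}. For the same reason $X_1\cup X_3\not\subseteq Y^c$. So after exchanging $Y$ and $Y^c$ if necessary, $Y$ meets $X_1$ and $Y^c$ meets $X_3$.

Now Corollary \ref{sides}(b) shows that $Y\cap(X_1\cup X_2)$ is a side, and then that its union with $X_1$ is a side. This union is $X_1\cup(X_2\cap Y)$. Symmetrically $(X_2\setminus Y)\cup X_3$ is a side. Thus we can replace $X_2$ by the two beads $X_2\cap Y$ and $X_2\setminus Y$, contrary to maximality.
\end{proof}

\begin{lemma}\label{ringsides}
Given a ring and a side $Y$, either $Y$ is a long arc, or one of $Y,Y^c$ lies within a bead.
\end{lemma}
\begin{proof}
If some bead meets both $Y$ and $Y^c$, then it contains one of them, since it does not cross $Y$. Otherwise $Y$ is a union of beads. If it were not an arc, there would be ends $e_1,\dots,e_4$ from four beads in cyclic order with $e_1,e_3\in Y$ and $e_2,e_4\notin Y$. Then $Y$ and two arcs would contradict Lemma \ref{quartet}. Finally, an arc that is not long is a bead or the complement of one.
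\end{proof}

In particular two beads of a ring are consecutive exactly when their union is a side. So the beads determine their cyclic order up to reversal, and we identify a ring with its set of beads.

\section{Trees}

Let $\N$ be the family of sides that are not crossed. It is non-empty by Lemma \ref{ringexists}. By Corollary \ref{chains}(a) it satisfies the hypotheses of the following result \cite[Theorem 2.1]{D}; see also \cite[II.1.5]{DD}.

\begin{dunwoody}
Let $\N$ be a non-empty family of non-empty proper subsets of a set, closed under complementation. Suppose that no two members cross, and that only finitely many members lie between any two. Then $\N$ is the set of directed edges of a tree $T$, in which $X^c$ is the reverse of $X$, and $X\supseteq Y$ if and only if some simple path has first edge $X$ and last edge $Y$.
\end{dunwoody}

The tree $T$ is determined by $\N$, so the automorphisms of $\Gamma$ act on it. Distinct edges leaving a vertex of $T$ are disjoint subsets of $\E$. Hence the edges containing a given $e\in\E$ form an orientation of $T$ in which at most one edge leaves each vertex. Following these edges we arrive at a vertex or an end $p(e)$ of $T$, and for all $X\in\N$,
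\begin{equation}\label{position}
e\in X\iff X\text{ points towards }p(e).
\end{equation}
By Corollary \ref{chains}(b), every end of $T$ is $p(e)$ for some $e$.

\begin{lemma}\label{vertex}
Let $P$ be a ring, or the set of parts of a mincut with at least three parts. Then $P$ is the set of edges leaving some vertex of $T$. This vertex is not of the form $p(e)$.
\end{lemma}
\begin{proof}
The members of $P$ belong to $\N$, by the definition of a ring or by Corollary \ref{sides}(c). For each $Y\in\N$, one of $Y,Y^c$ lies within a member of $P$, by Lemma \ref{ringsides} or Corollary \ref{sides}(c).

If $X,X'\in P$ are distinct, then $X'\subsetneq X^c$. No $Y\in\N$ lies strictly between these two sets, for that would give $Y\supsetneq X'$ and $Y^c\supsetneq X$. So the edge $X'$ directly follows the edge $X^c$, which means that $X$ and $X'$ leave the same vertex. As $P$ covers $\E$, no further edge leaves this vertex, and every $e$ belongs to an edge leaving it.
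\end{proof}

Call the vertices obtained from rings \emph{ring vertices}, those obtained from mincuts \emph{hinge vertices}, and all others \emph{plain}. No vertex is of the first two kinds at once, since a long arc would violate Corollary \ref{sides}(c). We enlarge $T$ to a tree $\Theta$ in three steps.
\begin{enumerate}
\item[(i)] Whenever $X\in\N$ and $\{X,X^c\}$ is the set of parts of a mincut, subdivide this edge by a new hinge vertex.
\item[(ii)] Subdivide each edge that now joins two hinge vertices by a new plain vertex.
\item[(iii)] Attach a new plain leaf to each hinge vertex.
\end{enumerate}
The trees $T$ and $\Theta$ have the same ends. A hinge vertex $h$ partitions $\E$ according to which component of $\Theta-h$ contains $p(e)$.

\begin{lemma}\label{theta}
(a) Each edge of $\Theta$ has exactly one hinge vertex as an endpoint.

(b) The partitions of $\E$ given by mincuts are those given by hinge vertices, together with the pairs of complementary long arcs of rings. No partition occurs twice in this list.
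\end{lemma}
\begin{proof}
(a) If an edge $\{X,X^c\}$ of $T$ is not subdivided in step (i), then $X$ or $X^c$ is a part of a mincut with at least three parts. So the edge already has a hinge endpoint. Step (ii) ensures that no edge has two.

(b) By \eqref{position}, the hinge vertices account once each for the partitions with at least three parts and for those with two uncrossed parts. By Corollary \ref{sides}(a) and Lemma \ref{ringexists}, the remaining partitions are exactly the pairs of complementary long arcs. Let $t,t'$ be distinct ring vertices. All but one of the beads at $t'$ lie within the bead at $t$ that points towards $t'$. So any arc at $t'$, or its complement, lies within that bead, and is not a long arc at $t$.
\end{proof}

\section{Succulents}

To each vertex $t$ of $\Theta$ we assign a finite graph $S_t$. For a plain vertex it is a single vertex. For a hinge vertex it is a single edge, called a \emph{hinge}. For a ring vertex it is a \emph{ring cycle}, whose edges correspond in cyclic order to the beads, and hence to the neighbours of $t$. We assemble these graphs as follows.
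\begin{itemize}
\item If a hinge vertex $h$ is adjacent to a ring vertex $t$, identify $S_h$ with the corresponding edge of $S_t$, either way round.
\item If a hinge vertex $h$ is adjacent to a plain vertex $t$, join $S_t$ to both endpoints of $S_h$, forming a triangle.
\item For each plain $t$, attach \emph{pendant} vertices to $S_t$ by double edges: one vertex $a_e$ for each $e\in\E$ with $p(e)=t$, and one more.
\end{itemize}
The result $\Su$ is a succulent. Its constituent cycles are the ring cycles, triangles and double edges, and its joints are the hinges and the vertices $S_t$ with $t$ plain. Its incidence tree is obtained from $\Theta$ by subdividing some edges and adding some leaves.

Let the anchors be the vertices $S_t$ with $t$ plain, together with the vertices $a_e$. Two anchors are adjacent only if one of them is some $a_e$. Every non-anchor is pendant or lies on a hinge, and in the second case step (iii) gives it a neighbour in $A$. So property 1 holds. Each anchor $S_t$ lies on a triangle and on a double edge, so the anchors that are end vertices are precisely the $a_e$.

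Property 1 has a consequence that we shall use several times:
\begin{equation}\label{anchor}
\text{if $Z$ contains no anchor, every component of $\Su-Z$ contains one.}
\end{equation}

Each component of $\Theta-t$ determines a \emph{branch} of $\Su$ at $t$. This consists of the vertices of the graphs $S_s$ with $s$ in that component, and their pendant vertices, omitting the vertices of $S_t$. As the gluing follows a tree, the branches at $t$ are disjoint and no edge joins two of them. They cover $\Su-S_t$, apart from any pendant vertices attached at $t$.

A \emph{diagonal} is a pair of non-consecutive vertices of a ring cycle. The diagonals of a ring cycle correspond to the pairs of complementary long arcs of the ring.

\begin{lemma}\label{cuts}
The minimal anchor cuts of $\Su$ are the vertex sets of hinges and the diagonals. For a hinge vertex $h$, the components of $\Su-S_h$ are the branches at $h$. A diagonal of $S_t$ leaves two components, one for each of its long arcs, and each contains the branches at $t$ belonging to its arc.
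\end{lemma}
\begin{proof}
Let $Z$ consist of at most two non-anchors. Deleting $Z$ leaves a constituent cycle connected unless $Z$ is a diagonal of it. It leaves a joint non-empty unless that joint is a hinge with vertex set $Z$. So if $Z$ is neither a hinge nor a diagonal, $\Su-Z$ is connected.

Otherwise, the cycles and joints containing $Z$ form a subtree of the incidence tree. If $Z$ is a diagonal of a cycle, no joint of that cycle contains $Z$, so the subtree is that cycle alone. If $Z$ is a hinge, no other joint of a cycle through it contains $Z$, so the subtree consists of the hinge and these cycles. Thus exactly one cycle breaks in two, or exactly one joint disappears, and the components are as stated. By \eqref{anchor}, $Z$ is an anchor cut.
\end{proof}

\begin{lemma}\label{ends}
There is a bijection $\omega\mapsto\hat\omega$ from the ends of $\Theta$ to those of $\Su$ such that, at every vertex of $\Theta$, the end $\hat\omega$ lives in the branch in the direction of $\omega$.
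\end{lemma}
\begin{proof}
Let $h$ run through the hinge vertices of a ray to $\omega$. The branches at $h$ in the direction of $\omega$ are connected, they decrease, and they eventually miss any finite set $W$. So they eventually lie in one component of $\Su-W$. By the Direction Theorem, exactly one end $\hat\omega$ lives in all of them. They also eventually lie in the branch towards $\omega$ at any given vertex. Hence $\hat\omega$ has the stated property, and the map is injective.

Conversely, an end of $\Su$ lives in exactly one branch at each $t$, because $S_t$ is finite. Draw an arrow from $t$ in that direction. Two neighbours cannot point at each other, as the two branches concerned are disjoint. So the arrows lead to an end $\omega$ of $\Theta$, and the given end is $\hat\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have checked property 1. If $p(e)$ is a vertex, it is plain by Lemma \ref{vertex}, and we put $f(e)=a_e$. If $p(e)$ is an end $\omega$, we put $f(e)=\hat\omega$. Every end of $\Theta$ is some $p(e)$, so property 2 follows from Lemma \ref{ends}.

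Each minimal anchor cut gives, through $f$, a partition of $\E$. By Lemmas \ref{cuts} and \ref{ends} these are the partitions listed in Lemma \ref{theta}(b). So they are the partitions given by mincuts, each arising exactly once. Now let $Z,Z'$ be equivalent minimal anchor cuts. By \eqref{anchor}, each $f(e)$ shares a component of $\Su-(Z\cup Z')$ with an anchor. Hence $Z$ and $Z'$ give the same partition of $\E$, and $Z=Z'$. We may therefore let $g([K])$ be the unique minimal anchor cut that partitions $\E$ as $K$ does. This proves property 3.

An automorphism $\varphi$ of $\Gamma$ acts on $\Theta$. It commutes with $p$, and preserves the three kinds of vertex and the cyclic orders up to reversal. So it acts on the incidence tree of $\Su$, hence on the ends of $\Su$, and it acts on the anchors with $a_e\mapsto a_{\varphi e}$. Its action on beads determines an isomorphism $S_t\to S_{\varphi t}$ for each ring cycle. If a hinge lies on exactly one ring cycle, map it by that isomorphism. Order the endpoints of each other hinge, and the two edges of each double edge, once and for all, and map these so as to preserve the order. This determines the maps on the triangles and double edges.

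We obtain an action by twisted automorphisms. It permutes the hinges and the diagonals, and commutes with $f$ and $g$. The maps can disagree only on a hinge that lies on two ring cycles. This proves property 4.
\end{proof}

The proof shows a little more than was claimed: each class of minimal anchor cuts consists of a single pair of vertices. By keeping the ring cycles apart we obtain a version without twists.

\begin{theorem}\label{variant}
Let $\Gamma$ be a connected graph which has an end cut. There is a succulent satisfying properties 1 and 2, and property 3 with `injection' in place of `bijection', on which the automorphisms of $\Gamma$ act as graph automorphisms preserving $A$ and commuting with $f$ and $g$. Each minimal anchor cut outside the image of $g$ splits $\E$ into a side and its complement.
\end{theorem}
\begin{proof}
Replace each edge of $\Theta$ from a ring vertex $t$ to a hinge vertex $h$ by a path $t,h',s,h$. Here $s$ is a new plain vertex, and $h'$ is a new hinge vertex with a plain leaf of its own. Construct $\Su$ as before. Lemmas \ref{cuts} and \ref{ends} are unchanged, and no hinge lies on two ring cycles. Define $g$ using the old hinges and the diagonals. The remaining minimal anchor cuts are the new hinges, each of which splits off one bead.
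\end{proof}

\section{Automorphisms}

The twists in Theorem \ref{main} arise when two rings meet at one cut, and an automorphism reflects one ring while fixing the other. We show that no other choice of succulent avoids them.

\begin{proposition}\label{example}
There is a connected, locally finite graph $\Gamma$ with seven ends, and an automorphism $\sigma$ of $\Gamma$, with the following property. If $\Su,A,f,g$ satisfy properties 1--3 of Theorem \ref{main}, then no graph automorphism $\hat\sigma$ of $\Su$ preserves $A$ and satisfies $\hat\sigma f=f\sigma$.
\end{proposition}
\begin{proof}
Take four vertices $1,2,3,4$ and four further disjoint pairs of vertices $P,Q,P',Q'$. Consider the seven sets
\[
\begin{array}{llll}
a_1=\{1,2\}\cup P,&a_2=P\cup Q,&a_3=Q\cup\{3,4\},&\\
b_1=\{1,3\}\cup P',&b_2=P'\cup Q',&b_3=Q'\cup\{2,4\},&\quad c=\{1,2,3,4\}.
\end{array}
\]
For each set take an infinite chain of new copies of $K_5$. Join the first copy completely to the set, and each copy completely to the next. The resulting graph $\Gamma$ has seven ends, which we name after the sets. Deleting at most four vertices never separates an end from a surviving vertex of its set.

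In each of the cyclic sequences $(c,a_1,a_2,a_3)$ and $(c,b_1,b_2,b_3)$, consecutive sets share a pair of vertices, and the four shared pairs are disjoint. An end cut with at most four vertices separates $c$ from another end, so it contains two of the pairs from one sequence. It follows that $n=4$. The mincut $K=\{1,2,3,4\}$ has parts $\{a_1,a_2,a_3\}$, $\{b_1,b_2,b_3\}$ and $\{c\}$. It is the only mincut separating $c$ from every $a_i$, and the only one separating $c$ from every $b_i$. The mincuts
\[
\{1,2\}\cup Q,\qquad P\cup\{3,4\},\qquad\{1,3\}\cup Q',\qquad P'\cup\{2,4\}
\]
have two parts each, and split off $\{a_1,a_2\}$, $\{a_2,a_3\}$, $\{b_1,b_2\}$ and $\{b_2,b_3\}$ respectively.

Let $\sigma$ act on $K$ as $(1\,3)(2\,4)$, exchange $P$ with $Q$, and fix $P'$ and $Q'$. It extends to an automorphism of $\Gamma$ which exchanges $a_1$ with $a_3$ and fixes the other five ends.

Suppose that $\Su,A,f,g$ and $\hat\sigma$ exist, and let $k$ be the size of a minimal anchor cut. By \eqref{anchor}, any finite set of non-anchors that disconnects $\Su$ is an anchor cut. So each vertex of a minimal anchor cut has a neighbour in every component that the cut leaves. A cut $Z\in g([K])$ leaves at least three components, so $\Su$ has a $K_{3,k}$ minor. Finite subgraphs of a succulent are planar, whence $k\leq2$.

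Let $Z'$ be any member of $g([K])$, and put $u=|Z\cap Z'|$. Consider the three components of $\Su-(Z\cup Z')$ containing $f(a_1)$, $f(b_1)$ and $f(c)$. Each has at least $k$ boundary vertices, and a vertex in just one of $Z,Z'$ is adjacent to at most one of them. So $3k\leq3u+2(k-u)$, which forces $Z'=Z$. In particular $\hat\sigma Z=Z$.

Now let $Y,Y'$ be any minimal anchor cuts that split off $\{a_1,a_2\}$ and $\{a_2,a_3\}$ respectively. Form the four sets $M_{ij}$ from $Y$ and $Y'$ as in Lemma \ref{corner}. They are anchor cuts, so the count made there shows that they are minimal. It also shows that each contains exactly half of $Y\setminus Y'$ and half of $Y'\setminus Y$. Since $Y\neq Y'$ and $k\leq2$, the cuts $Y,Y'$ are disjoint pairs, and each $M_{ij}$ has one vertex from each. One of the $M_{ij}$ separates $f(c)$ from every $f(a_i)$, so by property 3 it is $Z$. Hence
\begin{equation}\label{split}
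\text{$Y$ contains just one vertex of $Z$, and $Y'$ contains just the other.}
\end{equation}
We may take $Y'=\hat\sigma Y$ here, so $\hat\sigma$ exchanges the two vertices of $Z$.

The same argument proves \eqref{split} for any $Y,Y'$ that split off $\{b_1,b_2\}$ and $\{b_2,b_3\}$. This time $\hat\sigma Y$ also splits off $\{b_1,b_2\}$, so $\hat\sigma Y\cap Z=Z\setminus Y'=Y\cap Z$. Thus $\hat\sigma$ fixes both vertices of $Z$, a contradiction.
\end{proof}

The construction in \cite{W} glues two such rings along an edge, and this is where a choice of direction enters. The proof of Stallings's theorem given there uses only the action on a tree, so the example does not affect it.

\end{document}
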